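\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{A one-bubble proof of the convergence of the CR Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ho, Sheng and Wang proved that the CR Yamabe flow converges on a compact
strictly pseudoconvex CR manifold which is three-dimensional or spherical,
under the hypotheses of the CR positive mass theorem. We give a short proof
which follows only the highest bubble. It needs no bubble decomposition and
no interaction estimates.
\end{abstract}

\maketitle

\section{Introduction}

The Yamabe problem asks for a metric of constant scalar curvature in a given
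conformal class on a closed manifold. Its solution is due to Yamabe, Trudinger,
Aubin and Schoen \cite{Yamabe,Trudinger,Aubin,Schoen}. Hamilton proposed to
reach such a metric by a parabolic flow. After work of Chow \cite{Chow}, Ye
\cite{Ye} and Schwetlick and Struwe \cite{SS}, Brendle \cite{Brendle1,Brendle2}
derived the convergence of this flow for arbitrary initial data from the
positive mass theorem.

On a compact strictly pseudoconvex CR manifold $(M,\theta_0)$ of dimension
$2n+1$, one looks instead for a contact form of constant Webster scalar
curvature. Jerison and Lee \cite{JL1,JL2,JL3} found one when $n\geq2$ and $M$ is
not spherical, that is, not locally CR equivalent to $S^{2n+1}$. Gamara and
Yacoub \cite{Gamara,GY} settled the other cases. The corresponding flow is the
CR Yamabe flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}\theta(t)=-(R_{\theta(t)}-r(t))\,\theta(t),
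\qquad \theta(0)=\theta_0,
\end{equation}
where $R_\theta$ is the Webster scalar curvature and $r(t)$ is the mean value of
$R_{\theta(t)}$. When the CR Yamabe constant $Y(M,\theta_0)$ is positive, Ho
\cite{Ho} proved that the flow exists for all time, and that it converges if $M$
is the CR sphere. The purpose of this paper is to give a short proof of the
following theorem of Ho, Sheng and Wang \cite{HSW}.

\begin{theorem}\label{main}
Let $(M,\theta_0)$ be a compact connected strictly pseudoconvex CR manifold of
dimension $2n+1$ with $Y(M,\theta_0)>0$, which is not CR equivalent to
$S^{2n+1}$. Assume one of the following:
\begin{itemize}
\item[(i)] $n=1$ and the CR Paneitz operator is nonnegative;
\item[(ii)] $n=2$, $M$ is spherical and $s(M)<1$;
\item[(iii)] $n\geq3$ and $M$ is spherical.
\end{itemize}
Then the flow \eqref{flow} exists for all time and converges in $C^\infty$ to a
contact form of constant Webster scalar curvature.
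\end{theorem}

Here $s(M)$ is the infimum of the exponents $s$ for which the minimal Green's
function of the universal cover is in $L^s$ away from its pole \cite{CCY}. For
the CR Paneitz operator see \cite{CMY}. These two conditions serve only to make
the CR mass positive. Afeltra, Ho and Pinamonti \cite{AHP} have shown that the
flow can diverge when the mass is negative.

The proof in \cite{HSW} adapts that of \cite{Brendle1}. It decomposes the
solution into a weak limit and finitely many bubbles, and proves a gradient
inequality near every such configuration. In the Riemannian case, Chen and Ma
\cite{ChenMa} recently carried out this scheme with bubbles projected by the
Green's operator. A second route, the closest to ours, was taken by Mayer
\cite{Mayer} in Riemannian dimensions $3$, $4$ and $5$, building on Bahri
\cite{Bahri}. He starts from the same decomposition, derives equations of motion
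for all the bubbles, and shows that a suitable function of their scales is
monotone up to errors which are integrable in time. The \L ojasiewicz inequality
is then needed only for compact flow lines. We borrow this order of argument and
this way of treating errors. The dynamics of a solution consisting of a single
bubble is also studied in \cite{JinXiong} and \cite{AHP}.

Our observation is that the highest bubble can be followed without knowing what
the rest of the solution looks like. Write $\theta(t)=u(t)^{2/n}\theta_0$ and
$p=1+\frac2n$, and suppose that $u$ attains a very large value, exceeding all
earlier ones. After a dilation and the Cayley transform, $u$ becomes a function
$w$ on the sphere which is close to a standard solution $V$, and the rest of $M$
is squeezed towards one point $-e$. The motion of $V$ is governed by the measure
\[
\mu=\big(w^p-V^p-pV^{p-1}(w-V)\big)\,d\sigma+m\,\delta_{-e}.
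\]
The first term is nonnegative by convexity, and the second by the positive mass
theorem. Other bubbles and the weak limit, if there are any, just contribute to
$\mu$. A compactness argument shows that $\mu$ is concentrated near $-e$, unless
its mass is $O(\int(R-r)^2)$, which is integrable in time. So, up to an
integrable error, $V$ moves in the direction in which it flattens. It must then
have been higher at an earlier time, which is impossible. Hence $u$ is bounded,
and convergence follows by the method of Simon \cite{Simon}.

No result of \cite{HSW} is used. The facts that we quote are stated in
sections \ref{sec2} and \ref{sec3}, apart from the finite-dimensional
\L ojasiewicz inequality and a parabolic Schauder estimate. In section \ref{sec4}
we deduce Theorem \ref{main} from an upper bound for $u$, Proposition
\ref{bound}. Section \ref{sec5} contains the blow-up analysis and section
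\ref{sec6} the proof of the upper bound. The test functions are estimated in
Appendix \ref{app}.

\section{Preliminaries and notations}\label{sec2}

We refer to \cite{DT,JL1} for pseudohermitian geometry. Put
\[
p=1+\frac2n,\qquad q=p+1,
\]
and fix an exponent $\ell$ with $n+1<\ell<n+2$. A contact form $\theta$ has a
volume form $dV_\theta$, a sub-Laplacian $\Delta_\theta$ and a conformal
sub-Laplacian $L_\theta=-(2+\frac2n)\Delta_\theta+R_\theta$. If
$\tilde\theta=\varphi^{2/n}\theta$, then
\begin{equation}\label{cov}
L_{\tilde\theta}h=\varphi^{-p}L_\theta(\varphi h),\qquad
R_{\tilde\theta}=\varphi^{-p}L_\theta\varphi,\qquad
dV_{\tilde\theta}=\varphi^q\,dV_\theta .
\end{equation}
The condition $Y(M,\theta_0)>0$ means that $L_\theta$ is positive definite.

We write $S_2^j$ for the Folland--Stein space of functions with two horizontal
derivatives in $L^j$. The symbols $H^1$ and $C^\alpha$ denote the ordinary
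Sobolev and H\"older spaces. The following facts are in \cite{FS} and
\cite[Sections 5 and 6]{JL1}; see also \cite[Section 2.2]{Afeltra} for the
uniformity of the constants.

\begin{prop}\label{linear}
There is $\alpha>0$ such that the following hold.

{\rm(i)} The operator $L_\theta$ plus any smooth potential is hypoelliptic. For
$j=2,\ell$, the map $L_\theta:S_2^j(M)\to L^j(M)$ is an isomorphism and the
inclusion $S_2^j(M)\subset L^j(M)$ is compact. Moreover
$S_2^\ell(M)\subset C^\alpha(M)$, so that
\begin{equation}\label{inv}
\|L_\theta^{-1}g\|_{C^\alpha(M)}\leq C\|g\|_{L^\ell(M)} .
\end{equation}

{\rm(ii)} On open sets $\Omega'\Subset\Omega$ of a strictly pseudoconvex
pseudohermitian manifold,
\begin{align*}
\|h\|_{H^1(\Omega')}&\leq C\big(\|L_\theta h\|_{L^2(\Omega)}+\|h\|_{L^2(\Omega)}\big),\\
\|h\|_{C^\alpha(\Omega')}&\leq C\big(\|L_\theta h\|_{L^\ell(\Omega)}+\|h\|_{L^\ell(\Omega)}\big).
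\end{align*}
The constants are uniform along a smoothly convergent sequence of such
structures.

{\rm(iii)} On a connected open set, a continuous nonnegative weak solution of
$L_\theta h=ch^p$, with $c$ constant, is either identically zero or smooth and
positive.
\end{prop}

\subsection{The sphere}
Let $(z,\tau)\in\CC^n\times\RR$ be the coordinates of the Heisenberg group
$\HH^n$, with standard contact form $\theta_\HH$, operator $L_\HH$ and volume
form $dV_\HH$. Put
\[
\rho=(|z|^4+\tau^2)^{1/4},\qquad
U_\eps=\eps^n\big|\eps^2+|z|^2-i\tau\big|^{-n},\qquad U=U_1 .
\]
We have $L_\HH\rho^{-2n}=0$ away from the origin. Let $S\subset\CC^{n+1}$ be the
unit sphere, let $e=(0,\dots,0,1)$, and let $\langle\cdot,\cdot\rangle$ be the
real inner product of $\CC^{n+1}=\RR^{2n+2}$. The Cayley transform
\[
\mathcal C(z,\tau)=-e+\frac{(2z,2)}{1+|z|^2-i\tau}
\]
identifies $\HH^n$ with $S\setminus\{-e\}$ and sends $0$ to $e$. It carries
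$U^{2/n}\theta_\HH$ to a constant multiple $\theta_S$ of the standard contact
form. We denote by $L_S$, $d\sigma$ and $\kappa>0$ the conformal sub-Laplacian,
the volume form and the Webster scalar curvature of $\theta_S$.

For $a\in\CC^{n+1}$ with $|a|<1$, let
\[
V_a(\zeta)=\frac{(1-|a|^2)^{n/2}}{|1-\zeta\cdot\bar a|^n},\qquad
\mathcal L_a=L_S-p\kappa V_a^{p-1}.
\]
The form $V_a^{2/n}\theta_S$ is the pull-back of $\theta_S$ by a CR
automorphism. Hence $L_SV_a=\kappa V_a^p$, and $\int V_a^q\,d\sigma$ does not
depend on $a$. \emph{The symbol $\nabla$ always denotes the gradient with respect
to $a\in\RR^{2n+2}$.} Differentiation gives
\begin{equation}\label{Vid}
\mathcal L_a\nabla V_a=0,\qquad \int_SV_a^p\,\nabla V_a\,d\sigma=0,\qquad
\nabla V_0(\zeta)=n\zeta .
\end{equation}

\begin{prop}\label{sphere}
{\rm(i) (Jerison--Lee \cite{JL2})} Every positive solution $W\in L^q(\HH^n)$ of
$L_\HH W=\kappa W^p$ is a left translate of some $U_\eps$. Equivalently,
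$W=U\cdot(V_b\circ\mathcal C)$ for a unique $b$ with $|b|<1$.

{\rm(ii) (Folland \cite{Folland})} On spherical harmonics of bidegree $(i,j)$,
the operator $L_S$ acts as multiplication by $\kappa(2i+n)(2j+n)/n^2$.
\end{prop}

Put $F(a,b)=\int_SV_b^pV_a\,d\sigma$. By \eqref{Vid}, the function $F(\cdot,b)$
has a critical point at $a=b$.

\begin{lem}\label{lambda}
There are $\lambda\in(0,\frac14)$ and $c>0$ such that, for $|b|\leq\lambda$:
\begin{itemize}
\item[(i)] the components of $\nabla V_b$ form a basis of $\ker\mathcal L_b$;
\item[(ii)] $\nabla^2F(a,b)\leq-cI$ for $|a|\leq2\lambda$;
\item[(iii)] the vector $\xi(b)=-\big(\nabla^2F(b,b)\big)^{-1}\nabla V_b(-e)$
satisfies $|\xi(b)|+2\langle\xi(b),e\rangle<0$.
\end{itemize}
\end{lem}

\begin{proof}
By Proposition \ref{sphere}(ii), $\ker\mathcal L_0$ is spanned by the $2n+2$ real
coordinate functions. By \eqref{cov}, every $\ker\mathcal L_b$ has the same
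dimension. Differentiating the second identity in \eqref{Vid}, we find
\[
\nabla^2F(0,0)=-pn^2\int_S\zeta\otimes\zeta\,d\sigma=-\gamma I,\qquad\gamma>0,
\]
so that $\xi(0)=-ne/\gamma$. All three assertions follow by continuity.
\end{proof}

\subsection{The Green's function}
For each $x\in M$ there are a contact form $\theta_x=\varphi_x^{2/n}\theta_0$ on
$M$ and coordinates $(z,\tau)$ centered at $x$ with the following properties. If
$M$ is spherical, they identify the CR structure and $\theta_x$ near $x$ with
those of $\HH^n$. If $n=1$, they are the CR normal coordinates of \cite{JL3}, and
by \cite[Proposition 6.5]{CMY},
\begin{equation}\label{normal}
L_{\theta_x}-L_\HH=\sum_{|I|\leq2}O\big(\rho^{\|I\|+2}\big)\,\partial^I,\qquad
dV_{\theta_x}=\big(1+O(\rho^4)\big)\,dV_\HH .
\end{equation}
Here $\partial^I$ is a coordinate derivative of order $|I|$, and $\|I\|$ is its
order when $\partial_\tau$ is counted twice. In both cases the CR structure and
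the form $\eps^{-2}\theta_x$, pulled back by
$(z,\tau)\mapsto(\eps z,\eps^2\tau)$, converge smoothly on compact sets to the
Heisenberg structure as $\eps\to0$.

Near any given point these choices can be made to depend smoothly on $x$. In the
spherical case one uses left translations in a single chart. For $n=1$, the
construction in \cite{JL3} determines a finite Taylor polynomial of
$\log\varphi_x$ from the geometry at $x$ by a linear recursion, and then applies
the parabolic exponential map.

\begin{theorem}[\cite{CMY,CCY}]\label{pmt}
The Green's function $G_x$ of $L_{\theta_x}$ with pole at $x$ is positive and,
after multiplication by a positive constant, satisfies
\[
G_x=\rho^{-2n}+A_x+O(\rho).
\]
Under the assumptions of Theorem \ref{main}, $A_x>0$ for every $x\in M$.
\end{theorem}

For $n=1$ this is Proposition 5.2 and Theorem 1.1 of \cite{CMY}. For $n\geq2$ it
is Lemma 5.1 and Corollary C of \cite{CCY}.

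\section{The CR Yamabe flow}\label{sec3}

Write $\theta(t)=u(t)^{2/n}\theta_0$, and put
\[
f=R_{\theta(t)}-r(t),\qquad
D(t)=\Big(\int_Mf^2\,dV_{\theta(t)}\Big)^{1/2}.
\]
By \eqref{cov}, the flow \eqref{flow} reads
\begin{equation}\label{eq}
L_{\theta_0}u=(r+f)u^p,\qquad \partial_t(u^p)=-\frac{n+2}{2}\,fu^p .
\end{equation}
These equations keep their form if $\theta_0$ is replaced by another background
form. The volume $\Vol=\int_Mu^q\,dV_{\theta_0}$ is constant. Differentiating
$r\Vol=\int_MuL_{\theta_0}u\,dV_{\theta_0}$, we get
\begin{equation}\label{rdot}
r'=-\frac{n}{\Vol}\,D^2 .
\end{equation}
As $Y(M,\theta_0)>0$, the function $r$ decreases to a positive limit. We use the
following result on the flow.

\begin{prop}[Ho \cite{Ho}]\label{ho}
If $Y(M,\theta_0)>0$, then \eqref{flow} has a smooth solution for all $t\geq0$,
and $\int_M|f|^\ell\,dV_{\theta(t)}\to0$ as $t\to\infty$.
\end{prop}

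The second assertion is Proposition 4.1 and Corollary 4.1 of \cite{Ho}. For a
constant $c>0$, the forms $c\,\theta(t/c)$ again solve the flow. So we may assume
that
\begin{equation}\label{diss}
r(t)\searrow\kappa,\qquad \int_0^\infty D(t)^2\,dt<\infty .
\end{equation}

\section{Proof of Theorem \ref{main} assuming Proposition \ref{bound}}\label{sec4}

\begin{prop}\label{bound}
Under the assumptions of Theorem \ref{main}, $u$ is bounded on
$M\times[0,\infty)$.
\end{prop}

In this section $L=L_{\theta_0}$, and integrals are taken with respect to
$dV_{\theta_0}$. For positive functions $h$, let
\[
J(h)=\frac12\int_MhLh-\frac\kappa q\int_Mh^q,\qquad J'(h)=Lh-\kappa h^p .
\]
The next lemma is Simon's inequality \cite{Simon}. We repeat his argument in
Folland--Stein spaces.

\begin{lem}\label{LS}
Let $\bar u$ be a smooth positive solution of $J'(\bar u)=0$. There are
$\vartheta\in(0,\frac12]$ and $C$ such that
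\[
|J(h)-J(\bar u)|^{1-\vartheta}\leq C\|J'(h)\|_{L^2}
\]
for all $h$ in a neighborhood of $\bar u$ in $S_2^\ell(M)$.
\end{lem}

\begin{proof}
Let $\Pi$ be the $L^2$ projection onto the finite-dimensional kernel $K$ of
$L-p\kappa\bar u^{p-1}$. The operator $B=L-p\kappa\bar u^{p-1}+\Pi$ is injective,
and hence is an isomorphism $S_2^j\to L^j$ for $j=2,\ell$. Since
$S_2^\ell\subset C^0$ and $\bar u>0$, the map
$\mathcal N(h)=J'(h)+\Pi(h-\bar u)$ is analytic from a neighborhood of $\bar u$
in $S_2^\ell$ to $L^\ell$. Its derivative at $\bar u$ is $B$, so it has an
analytic local inverse $\Psi$.

Put $h^*=\Psi(\Pi(h-\bar u))$. Then
\[
J'(h)=\mathcal N(h)-\mathcal N(h^*)=(B+g)(h-h^*)
\]
for a function $g$ which is uniformly small. Thus
$\|h-h^*\|_{S_2^2}\leq C\|J'(h)\|_{L^2}$. It follows that
$\|J'\|_{L^2}\leq C\|J'(h)\|_{L^2}$ on the segment from $h$ to $h^*$, and so
$|J(h)-J(h^*)|\leq C\|J'(h)\|_{L^2}^2$. The \L ojasiewicz gradient inequality for
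the analytic function $J\circ\Psi$ on $K$ gives
\[
|J(h^*)-J(\bar u)|^{1-\vartheta}\leq C\|J'(h^*)\|_{L^2}\leq C\|J'(h)\|_{L^2}.
\]
The lemma follows from the last two estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{bound} and \ref{ho}, $J'(u)=(f+r-\kappa)u^p$ tends to zero
in $L^\ell$. By \eqref{inv}, $u(t)$ is bounded in $C^\alpha$. So every sequence
of times tending to infinity has a subsequence along which $u$ converges
uniformly, and hence in $S_2^\ell$. Each limit $\bar u$ solves $J'(\bar u)=0$ and
has $\int\bar u^q=\Vol$, so it is smooth and positive. In particular $u$ is
bounded below by a positive constant. For each limit $\bar u$ we have
\[
J(u)-J(\bar u)=\tfrac12\Vol\cdot(r-\kappa),\qquad
\|J'(u)\|_{L^2}\leq C(D+r-\kappa).
\]

The set of limits is compact in $S_2^\ell$. Cover it by finitely many of the
neighborhoods in Lemma \ref{LS}, and take the smallest $\vartheta$. For large $t$
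we obtain $(r-\kappa)^{1-\vartheta}\leq C(D+r-\kappa)$, and therefore
$(r-\kappa)^{1-\vartheta}\leq CD$. By \eqref{rdot},
\[
-\frac{d}{dt}(r-\kappa)^\vartheta\geq cD
\]
as long as $r>\kappa$. If $r$ reaches $\kappa$, then $D$ vanishes from that time
on. In either case $\int_0^\infty D\,dt<\infty$. Since
$\|\partial_tu\|_{L^2}\leq CD$, the functions $u(t)$ converge in $L^2$, and the
limit is a smooth positive solution of $L\bar u=\kappa\bar u^p$.

It remains to bound the derivatives of $u$, which is done as in \cite{HSW}. Since
$\partial_tu$ is bounded in $L^\ell$ and $u$ in $C^\alpha$, interpolation shows
that $u$ is uniformly H\"older continuous in space and time. The function $r$ is
Lipschitz, and
\[
\partial_tu-(n+1)u^{-2/n}\Delta_{\theta_0}u
=\frac n2\big(r-R_{\theta_0}u^{-2/n}\big)u .
\]
Let $C^{j,\beta}$ denote the parabolic H\"older spaces defined by the horizontal
vector fields. By the Schauder estimate of \cite[Theorem 1.1]{BB}, $C^{j,\beta}$
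bounds on the coefficients and on the right-hand side give an interior
$C^{j+2,\beta}$ bound on $u$. This bounds $f$ in $C^{j,\beta}$, and hence $r$ in
$C^{j+2,\beta}$ by \eqref{rdot}. By induction all derivatives of $u$ are bounded
for $t\geq1$. So $u(t)\to\bar u$ in $C^\infty$.
\end{proof}

\section{Blow-up analysis}\label{sec5}

From now on we suppose that Proposition \ref{bound} is false. Choose
$(x_k,t_k)$ such that
\begin{equation}\label{record}
u(x_k,t_k)=\max_{M\times[0,t_k]}u\to\infty .
\end{equation}
We may assume that $x_k\to x_\infty$, and that the forms $\theta_{x_k}$ and their
coordinates converge smoothly to those at $x_\infty$. For each $k$ we take
$\theta_{x_k}$ as the background form, and $L$, $dV$, $(z,\tau)$, $\rho$ refer to
it. Thus $\theta(t)=u_k(t)^{2/n}\theta_{x_k}$ with $u_k=u/\varphi_{x_k}$. Define
$\eps=\eps_k\to0$ by
\[
\eps^{-n}=u_k(x_k,t_k).
\]
We consider only large $k$ and times $t\leq t_k$, so that $u_k\leq C\eps^{-n}$.
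Constants are independent of $k$ and $t$.

Let $\chi$ be a fixed smooth function of $\rho$ with values in $[0,1]$, equal to
$1$ for $\rho\leq\delta$ and to $0$ for $\rho\geq2\delta$. By Lemma \ref{Hpos},
we can fix $\delta$ so that
\begin{equation}\label{H}
H_k=G_{x_k}-\chi\rho^{-2n}\qquad\text{satisfies}\qquad 0<c\leq H_k\leq C
\ \text{ on }M .
\end{equation}
This is the only place where the positive mass theorem is used.

We identify the ball $\{\rho\leq2\delta\}\subset M$ with a subset of $S$ by the
map $(z,\tau)\mapsto\mathcal C(z/\eps,\tau/\eps^2)$. These subsets exhaust
$S\setminus\{-e\}$, the point $x_k$ becomes $e$, and $d\sigma$ becomes
$U_\eps^q\,dV_\HH$. Define a function, a measure on $S$ and a number by
\[
w_k=\frac{u_k}{U_\eps},\qquad d\sigma_k=\chi U_\eps^q\,dV,\qquad
m_k=\eps^n\int_Mu_k^pH_k\,dV .
\]
Then $\sigma_k\leq C\sigma$, the density $d\sigma_k/d\sigma$ tends to $1$ locally
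uniformly on $S\setminus\{-e\}$, and
\begin{equation}\label{sizes}
\int w_k^q\,d\sigma_k\leq\Vol,\qquad
c\eps^{2n}\leq m_k\leq C\eps^n,\qquad
\|\sigma_k-\sigma\|\leq C\eps^{2n+1},
\end{equation}
where the last norm is the total variation. Indeed, the bounds on $m_k$ follow
from \eqref{H} and $\Vol/\max u_k\leq\int u_k^p\,dV\leq C$. For the last bound,
the set $\{\rho\geq\delta\}$ has $\sigma$-measure $O(\eps^{2n+2})$, and when
$n=1$ the error in \eqref{normal} contributes at most
$C\int_{\HH^1}\rho^3U_\eps^4\,dV_\HH=C\eps^3$.

For $\phi\in C^\infty(S)$, define the test function $\hat\phi\in C^\infty(M)$ by
\begin{equation}\label{hat}
L\hat\phi=\chi U_\eps^p\,L_S\phi .
\end{equation}
Proposition \ref{test} states that, uniformly on $M$,
\begin{equation}\label{hatexp}
\hat\phi=\chi U_\eps\phi+\eps^n\phi(-e)H_k+O\big(\eps^{n+1}\|\phi\|_{C^2}\big).
\end{equation}
Multiplying by $u_k^p$ and using \eqref{H}, we obtain
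\begin{equation}\label{pair}
\int_Mu_k^p\hat\phi\,dV=\int w_k^p\phi\,d\sigma_k+m_k\phi(-e)
+O\big(\eps m_k\|\phi\|_{C^2}\big).
\end{equation}
We will locate the bubble by means of the function
\[
F_k(a,t)=\int_Mu_k(t)^p\,\widehat{V_a}\,dV,\qquad |a|\leq2\lambda .
\]

\begin{lem}\label{limit}
Let $t_k'\leq t_k$ be times with $w_k(e,t_k')\geq\frac12$. Then $t_k'\to\infty$,
and there is $b$ with $|b|<1$ such that, along a subsequence:
\begin{itemize}
\item[(i)] $w_k(t_k')\to V_b$ locally uniformly on $S\setminus\{-e\}$, and
$\int|w_k(t_k')-V_b|^p\,d\sigma_k\to0$;
\item[(ii)] $F_k(\cdot,t_k')\to F(\cdot,b)$ in $C^2(\{|a|\leq2\lambda\})$;
\item[(iii)] $\langle b,e\rangle\leq|b|^2$, and $b=0$ if $t_k'=t_k$.
\end{itemize}
\end{lem}

\begin{proof}
Since $u_k(x_k,t_k')\geq\frac12\eps^{-n}$, we have $t_k'\to\infty$. The rescaled
functions
\[
\tilde u_k(z,\tau)=\eps^nu_k\big((\eps z,\eps^2\tau),t_k'\big)
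=U\cdot(w_k\circ\mathcal C)
\]
satisfy $\tilde u_k\leq1+o(1)$ on compact sets, by \eqref{record}. They solve
\begin{equation}\label{resc}
L_k\tilde u_k=(r+f)\tilde u_k^p,
\end{equation}
where $L_k$ is the conformal sub-Laplacian of the rescaled structure. The measure
$dV_{\theta(t_k')}$ is $\tilde u_k^q$ times the rescaled volume form. So
Proposition \ref{ho} gives $f\tilde u_k^p\to0$ in $L^\ell_{\rm loc}$. By
Proposition \ref{linear}(ii), a subsequence converges locally uniformly to a
solution $W$ of $L_\HH W=\kappa W^p$, with $0\leq W\leq1$ and $W(0)\geq\frac12$.
It is smooth and positive, and lies in $L^q$ by Fatou's lemma. By Proposition
\ref{sphere}, $W=U\cdot(V_b\circ\mathcal C)$ for some $b$.

Since $q>p$, the first bound in \eqref{sizes} makes $w_k^p$ uniformly integrable.
This proves (i). Then (ii) follows by applying \eqref{pair} to $V_a$ and its
derivatives in $a$. The inequality $V_b(e)=W(0)\leq1$ gives
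\[
1-|b|^2\leq|1-b_{n+1}|^2\leq1-2\langle b,e\rangle+|b|^2 ,
\]
which is the first part of (iii). If $t_k'=t_k$, then $W$ attains its maximum $1$
at the origin. Hence $W=U$ and $b=0$.
\end{proof}

Given $k$, $t$ and $|a|\leq2\lambda$, put
\begin{gather*}
V=(\kappa/r)^{n/2}V_a,\qquad v=w_k-V,\qquad N=w_k^p-V^p-pV^{p-1}v,\\
\mu=N\sigma_k+m_k\delta_{-e},\qquad \Theta=\mu(S).
\end{gather*}
The factor in $V$ is chosen so that $L_SV=rV^p$. The function $y\mapsto y^p$ is
strictly convex, and $V$ lies between two positive constants. Therefore
\begin{equation}\label{convex}
N\geq c\min(v^2,|v|).
\end{equation}
In particular $\mu$ is a positive measure, and $\Theta\geq m_k\geq c\eps^{2n}$.

\begin{prop}\label{identity}
For every $\phi\in C^\infty(S)$,
\begin{equation}\label{key}
\int_Mfu_k^p\hat\phi\,dV=\int v\,\mathcal L_a\phi\,d\sigma_k-r\int_S\phi\,d\mu
+O\big(\eps\Theta\|\phi\|_{C^2}\big).
\end{equation}
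The left-hand side is $O(D\|\phi\|_{C^2})$.
\end{prop}

\begin{proof}
We have $fu_k^p=Lu_k-ru_k^p$. By \eqref{hat} and \eqref{pair}, the left-hand side
of \eqref{key} equals
\[
\int\big(w_kL_S\phi-rw_k^p\phi\big)\,d\sigma_k-rm_k\phi(-e)
+O\big(\eps m_k\|\phi\|_{C^2}\big).
\]
Substitute $w_k=V+v$ and $w_k^p=V^p+pV^{p-1}v+N$, and note that
$rV^{p-1}=\kappa V_a^{p-1}$. This gives \eqref{key} with the additional term
$\int(VL_S\phi-rV^p\phi)\,d\sigma_k$. That integral vanishes if $\sigma_k$ is
replaced by $\sigma$, so by \eqref{sizes} it is $O(\eps m_k\|\phi\|_{C^2})$.

By H\"older's inequality, the left-hand side of \eqref{key} is at most
$D\|u_k\|_{L^q}^{1/n}\|\hat\phi\|_{L^q}$ in absolute value. Finally,
$\|\hat\phi\|_{L^q}\leq C\|\phi\|_{C^2}$ by \eqref{hatexp}.
\end{proof}

\begin{prop}\label{pole}
In the situation of Lemma \ref{limit}, suppose that $|b|\leq\lambda$, and that
$a_k\to b$ satisfy $\nabla F_k(a_k,t_k')=0$. Form $V$, $v$, $N$, $\mu$ and
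$\Theta$ with $t=t_k'$ and $a=a_k$. If $D(t_k')^2=o(\Theta)$, then $\mu/\Theta$
converges weakly to $\delta_{-e}$.
\end{prop}

\begin{proof}
By Lemma \ref{limit}(i) and \eqref{sizes}, $\Theta\to0$, and $v\to0$ locally
uniformly on $S\setminus\{-e\}$. So $N\leq Cv^2$ on each compact subset of
$S\setminus\{-e\}$ for large $k$. It is therefore enough to prove that
\begin{equation}\label{claim}
\Theta^{-1/2}v\to0\quad\text{in }L^2_{\rm loc}(S\setminus\{-e\}).
\end{equation}

We first prove weak convergence. Consider the signed measures
$\Theta^{-1/2}v\,\sigma_k$. By \eqref{convex}, their restrictions to
$\{|v|\leq1\}$ have densities bounded in $L^2(\sigma)$, and their restrictions to
$\{|v|>1\}$ have total variation $O(\Theta^{1/2})$. Hence every subsequential
weak limit has the form $h\sigma$ with $h\in L^2(\sigma)$. Dividing \eqref{key}
by $\Theta^{1/2}$ and passing to the limit, we get
\[
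\int_Sh\,\mathcal L_b\phi\,d\sigma=0\qquad\text{for all }\phi\in C^\infty(S).
\]
So $h$ is smooth, and by Lemma \ref{lambda}(i) it is a linear combination of the
components of $\nabla V_b$. On the other hand, \eqref{pair} gives
\begin{align*}
0=\nabla F_k(a_k,t_k')
&=\int\big(V^p+pV^{p-1}v+N\big)\nabla V_{a_k}\,d\sigma_k+O(m_k)\\
&=p\int V^{p-1}v\,\nabla V_{a_k}\,d\sigma_k+O(\Theta),
\end{align*}
where the term containing $V^p$ was estimated by \eqref{Vid} and \eqref{sizes}.
Thus $\int V_b^{p-1}h\,\nabla V_b\,d\sigma=0$, and so $h=0$.

Next we regard $V$ and $v$ as functions on $\HH^n$, and put
$y_k=\Theta^{-1/2}Uv$. By \eqref{convex}, $y_k$ is bounded in $L^2_{\rm loc}$. On
compact sets,
\[
L_k(UV)=r(UV)^p+O(\eps^{n+1}),
\]
because the error vanishes in the spherical case and is $O(\eps^4)$ when $n=1$,
by \eqref{normal}. Subtract this from \eqref{resc}. Since $\tilde u_k\leq C$ and
$\Theta\geq c\eps^{2n}$, we find on compact sets
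\[
|L_ky_k|\leq C\big(|y_k|+\Theta^{-1/2}|f|\,\tilde u_k^{q/2}+1\big).
\]
The right-hand side is bounded in $L^2_{\rm loc}$, since $D^2=o(\Theta)$. By
Proposition \ref{linear}(ii), $y_k$ is bounded in $H^1_{\rm loc}$, and hence
precompact in $L^2_{\rm loc}$. Its weak limit is zero, so \eqref{claim} holds.
\end{proof}

\section{Proof of Proposition \ref{bound}}\label{sec6}

We now follow the bubble backwards in time. Let
$S_+=\{\zeta\in S:\langle\zeta,e\rangle\geq0\}$. The continuous function
$b\mapsto\max_{S_+}|V_b-1|$ vanishes only at $b=0$, and its lower limit as
$|b|\to1$ is at least $1$. So we can fix $\eta\in(0,\frac12)$ such that
\begin{equation}\label{eta}
\max_{S_+}|V_b-1|\leq\eta\quad\text{implies}\quad|b|\leq\lambda .
\end{equation}
By Lemma \ref{limit}, $w_k(t_k)\to1$ uniformly on $S_+$, whereas $w_k(e,0)\to0$.
Hence there is a last time $T_k<t_k$ at which
\begin{equation}\label{Tk}
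\max_{S_+}|w_k(T_k)-1|=\eta .
\end{equation}
Lemma \ref{limit} applies to every sequence $t_k'\in[T_k,t_k]$, and by
\eqref{eta} it always yields $|b|\leq\lambda$. In particular $T_k\to\infty$.

By Lemma \ref{limit}(ii) and Lemma \ref{lambda}(ii), for large $k$ and all
$t\in[T_k,t_k]$ the function $F_k(\cdot,t)$ is uniformly concave on
$\{|a|\leq2\lambda\}$ and has a unique critical point $a_k(t)$, which lies in the
interior. The implicit function theorem shows that $a_k$ is $C^1$ in $t$.
Moreover $a_k(t_k')\to b$ whenever $w_k(t_k')\to V_b$.

\begin{prop}\label{drift}
There is a constant $C$ such that, for large $k$ and all $t\in[T_k,t_k]$,
\[
|\dot a_k|+2\langle\dot a_k,e\rangle\leq CD^2 .
\]
\end{prop}

\begin{proof}
Differentiate the equation $\nabla F_k(a_k(t),t)=0$ using \eqref{eq}, and apply
\eqref{key} with $a=a_k(t)$ to the components of $\nabla V_{a_k}$. These lie in
$\ker\mathcal L_{a_k}$, so
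\begin{equation}\label{ode}
\begin{split}
-\nabla^2F_k(a_k,t)\,\dot a_k
&=-\frac{n+2}{2}\int_Mfu_k^p\,\widehat{\nabla V_{a_k}}\,dV\\
&=\frac{n+2}{2}\,r\int_S\nabla V_{a_k}\,d\mu+O(\eps\Theta).
\end{split}
\end{equation}
In particular $|\dot a_k|\leq C\Theta$.

Suppose that the assertion fails. Then, along a subsequence, there are times
$t_k'\in[T_k,t_k]$ at which
\[
|\dot a_k|+2\langle\dot a_k,e\rangle>C_kD^2,\qquad C_k\to\infty .
\]
At these times $D^2=o(\Theta)$. Pass to a further subsequence as in Lemma
\ref{limit}. By Proposition \ref{pole}, $\mu/\Theta\to\delta_{-e}$, and
\eqref{ode} gives
\[
\frac{\dot a_k}{\Theta}\to\frac{n+2}{2}\,\kappa\,\xi(b).
\]
By Lemma \ref{lambda}(iii), $|\dot a_k|+2\langle\dot a_k,e\rangle$ is then
negative for large $k$. This contradicts the choice of $t_k'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Pass to a subsequence along which $w_k(T_k)\to V_b$. By \eqref{eta} and
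\eqref{Tk}, $0<|b|\leq\lambda$. We have $a_k(T_k)\to b$ and $a_k(t_k)\to0$.
Integrating Proposition \ref{drift} over $[T_k,t_k]$, we obtain
\[
|a_k(t_k)-a_k(T_k)|+2\langle a_k(t_k)-a_k(T_k),e\rangle
\leq C\int_{T_k}^\infty D^2\,dt .
\]
The right-hand side tends to zero by \eqref{diss}. Hence, by Lemma
\ref{limit}(iii),
\[
|b|\leq2\langle b,e\rangle\leq2|b|^2 .
\]
This is impossible, because $0<|b|<\frac14$. So $u$ is bounded.
\end{proof}

\appendix

\section{The test functions}\label{app}

Here we prove \eqref{H} and \eqref{hatexp}, in the notation of section
\ref{sec5}. Defining a test function by a linear equation, as in \eqref{hat}, is
a familiar device, used in the CR setting in \cite{Gamara,GY}. The function with
which we compare it is a version of Schoen's gluing of a bubble to the Green's
function \cite{Schoen}.

Since the forms $\theta_{x_k}$ converge, the constant in \eqref{inv} is
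independent of $k$. We also use that isolated singularities of bounded solutions
are removable: if $h$ is bounded and $Lh=g$ on $M\setminus\{x_k\}$ with
$g\in L^\ell$, then $h=L^{-1}g$. To see this, cut off a smooth test function at
distance $\beta$ from $x_k$. The error in the weak form of the equation coming
from the derivatives of the cutoff is $O(\beta^{2n})$.

\begin{lem}\label{Hpos}
If $\delta$ is small enough, then \eqref{H} holds for large $k$.
\end{lem}

\begin{proof}
Define $H_\infty$ in the same way at the point $x_\infty$. By Theorem \ref{pmt},
we can choose $\delta$ so that $G_{x_\infty}-\rho^{-2n}\geq\frac12A_{x_\infty}>0$
for $\rho\leq2\delta$. Since $G_{x_\infty}>0$, the function $H_\infty$ has a
positive lower bound on $M$.

Each $H_k$ is bounded, and away from $x_k$ it satisfies
$LH_k=-L(\chi\rho^{-2n})$. The right-hand sides are uniformly bounded, by
\eqref{normal} when $n=1$ and because $L_\HH\rho^{-2n}=0$ in the spherical case.
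They converge almost everywhere, and hence in $L^\ell$, to the corresponding
function at $x_\infty$. By \eqref{cov} and \eqref{inv}, $H_k\to H_\infty$
uniformly.
\end{proof}

\begin{prop}\label{test}
The expansion \eqref{hatexp} holds for every $\phi\in C^\infty(S)$.
\end{prop}

\begin{proof}
We may assume that $\|\phi\|_{C^2}\leq1$. On $\HH^n\setminus\{0\}$, put
\[
\psi=U_\eps\cdot\phi\big(\mathcal C(z/\eps,\tau/\eps^2)\big)
-\eps^n\phi(-e)\rho^{-2n}.
\]
By \eqref{cov}, $L_\HH\psi=U_\eps^pL_S\phi$. We claim that
\begin{equation}\label{psi}
|\partial^I\psi|\leq C\eps^{n+1}\rho^{-2n-1-\|I\|}\qquad\text{for }|I|\leq2 .
\end{equation}
By scaling it suffices to take $\eps=1$. For $\rho\leq1$ the estimate is clear.
For $\rho\geq1$, write
\[
\psi=U\big(\phi\circ\mathcal C-\phi(-e)\big)+\phi(-e)\big(U-\rho^{-2n}\big).
\]
The functions $U$, $\mathcal C+e$ and $U-\rho^{-2n}$ are $O(\rho^{-2n})$,
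$O(\rho^{-1})$ and $O(\rho^{-2n-2})$ respectively, and applying $\partial^I$
improves each of these bounds by the factor $\rho^{-\|I\|}$. This proves
\eqref{psi}.

Now consider the bounded function
\[
g=\chi U_\eps\phi+\eps^n\phi(-e)H_k=\chi\psi+\eps^n\phi(-e)G_{x_k}.
\]
Away from $x_k$ we have $LG_{x_k}=0$, so
\[
L(g-\hat\phi)=\chi(L-L_\HH)\psi+[L,\chi]\psi .
\]
The commutator is supported in $\{\delta\leq\rho\leq2\delta\}$ and is
$O(\eps^{n+1})$, by \eqref{psi}. The first term vanishes in the spherical case.
When $n=1$ it is $O(\eps^2\rho^{-1})$, by \eqref{normal} and \eqref{psi}. Since
$\ell<2n+2$, the function $\rho^{-1}$ lies in $L^\ell$ near $x_k$. Thus
$\|L(g-\hat\phi)\|_{L^\ell}\leq C\eps^{n+1}$, and \eqref{inv} gives
$|g-\hat\phi|\leq C\eps^{n+1}$.
\end{proof}

\end{document}
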